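# Norms of products of polynomials by Lagrange interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pritsker found the best constant $M_E$ in the inequality $\prod\|p_k\|_E\le M_E^{\,n}\,\|\prod p_k\|_E$, $n=\deg\prod p_k$, for every compact plane set $E$ of positive capacity. The earlier proofs represent the logarithm of a farthest-point distance as a potential and then estimate polynomials off $E$ by the Green function. We replace both steps by one application of Lagrange's interpolation formula. The whole proof, sharpness included, quotes nothing from potential theory except the existence and uniqueness of the equilibrium measure, which are needed to state the theorem. The same argument gives the best constants for a single monic factor and for a fixed number of factors.

## 1. The theorem and its earlier proofs

Let $E\subset\mathbb C$ be compact, and put
$$\|f\|=\max_{t\in E}|f(t)|,\qquad d(z)=\max_{u\in E}|z-u|.$$
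For a Borel probability measure $\nu$ on $E$, let
$$I(\nu)=\iint\log|z-t|\,d\nu(z)\,d\nu(t).$$
The logarithmic capacity of $E$ is $c=\exp\sup_\nu I(\nu)$. When $c>0$, the supremum is attained by exactly one measure, the equilibrium measure $\mu$ [14, Theorems 3.3.2 and 3.7.6].

**Theorem 1** (Pritsker [9]; [11, Theorem 2.1]). *Let $E\subset\mathbb C$ be compact with capacity $c>0$. The smallest constant $C$ such that*
$$\prod_{k=1}^m\|p_k\|\le C^n\|p\|,\qquad p=p_1\cdots p_m,\quad n=\deg p,\tag{1}$$
*for all $m$ and all nonzero complex polynomials $p_1,\dots,p_m$ is*
$$M=\frac1c\exp\int\log d\,d\mu .$$

For a disk, $M=2$. This is Mahler's improvement [7] of an inequality of Gel'fond. For a segment, $M=3.2099\ldots$, and the theorem is the asymptotic form of the inequalities of Kneser [5] and Borwein [1].

### Earlier proofs

Pritsker's proof builds on Boyd's work on the disk [2, 3]. It has three ingredients.

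1. A representation $\log d(z)=\int\log|z-t|\,d\sigma(t)$, where $\sigma$ is a probability measure with unbounded support. This is a global Riesz decomposition, in which the total mass must be determined and a harmonic term excluded. It is studied further in [4, 6].
2. The Bernstein–Walsh inequality and the integral formula for the Green function. These control $p$ on the support of $\sigma$.
3. For sharpness, the equidistribution of Fekete points and the limit $\|F_n\|^{1/n}\to c$ for the Fekete polynomials $F_n$.

Pritsker and Saff [13, proof of Theorems 2.1 and 2.4] give a variant that also covers sums of potentials. It needs the first ingredient only for finite sets, where it is Boyd's Lemma 2 in [3], and it obtains the second from Frostman's theorem and the principle of domination. These two are the simplest earlier proofs I know.

### What is new

The new contribution is the proof of inequality (1) in §2.2. It uses neither of the first two ingredients, and it does not reprove them. There is no representing measure, Green function, subharmonicity or maximum principle. We maximize a function of finitely many points of $E$, interpolate $(z-u)^N$ at those points, and interchange two finite products.

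The individual tools are classical. Interpolation at weighted Fekete points goes back to Leja and Siciak [16]; see also [15, Chapter III]. Bounding a weighted polynomial from below by averaging its logarithm against $\mu$ is Szegő's device; see [8]. Comparing the norm with a multiplicative quantity is Mahler's idea [7].

For sharpness I use Fekete points, as Pritsker does, and the classical Fekete–Szegő energy argument. The only change is to omit one point at a time and average, which makes a separate theorem on $\|F_n\|^{1/n}$ unnecessary.

## 2. Proof of Theorem 1

### 2.1. Preliminaries

Let $S\subset E$ be the support of $\mu$. Since $I(\mu)$ is finite, $\mu$ has no atoms, so $S$ is infinite. In particular, the continuous function $d$ is positive everywhere.

In (1) we may take all the $p_k$ monic. The norm of a monic polynomial is at most the product of the values of $d$ at its zeros, with equality in degree one. So (1) holds for all factorizations if and only if
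$$\prod_{k=1}^n d(z_k)\le C^n\|p\|\qquad\text{for every }p(z)=\prod_{k=1}^n(z-z_k).\tag{2}$$

We also need the easy part of Frostman's theorem:
$$U(a):=\int\log|t-a|\,d\mu(t)\ \ge\ \log c\qquad(a\in S).\tag{3}$$
For completeness, here is its proof. The kernel $\log|z-t|$ is bounded above on $E\times E$ and $I(\mu)$ is finite, so the kernel is $\mu\otimes\mu$-integrable. Given a Borel set $B$, put $f=\mathbf 1_B-\mu(B)$. Then $(1+sf)\mu$ is a probability measure for $-1\le s\le1$. Its energy is a polynomial in $s$ with a maximum at $s=0$, so the coefficient of $s$ vanishes:
$$0=\int fU\,d\mu=\int_B(U-\log c)\,d\mu .$$
Hence $U=\log c$ holds $\mu$-almost everywhere. The set $\{U\ge\log c\}$ is closed, because $U$ is the decreasing limit of the continuous functions $a\mapsto\int\log(|t-a|+\varepsilon)\,d\mu(t)$ as $\varepsilon\downarrow0$. A closed set of full measure contains $S$, and (3) follows.

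### 2.2. Inequality (2) holds with $C=M$

**Choose the nodes.** Fix $N\ge1$, and choose $a_0,\dots,a_N\in S$ to maximize
$$\frac{\prod_{i<j}|a_i-a_j|}{\prod_i d(a_i)^N}.$$
The points are distinct, since $S$ is infinite. Put $W_j(z)=\prod_{i\ne j}(z-a_i)$. Moving $a_j$ to another point of $S$ cannot increase the quotient, so
$$\frac{|W_j(t)|}{d(t)^N}\le\frac{|W_j(a_j)|}{d(a_j)^N}\qquad(t\in S).$$
Take logarithms and integrate against $d\mu(t)$. By (3), the left side gives at least $N\log c-N\int\log d\,d\mu=-N\log M$. Therefore
$$d(a_j)^N\le M^N|W_j(a_j)|\qquad(0\le j\le N).\tag{4}$$

**Interpolate.** For $u\in E$ and $z\in\mathbb C$, Lagrange's formula gives
$$(z-u)^N=\sum_{j=0}^N\frac{(a_j-u)^N}{W_j(a_j)}\,W_j(z).$$
Since $|a_j-u|\le d(a_j)$, each coefficient has modulus at most $M^N$ by (4). Maximizing over $u$, we get, for every $\varepsilon>0$,
$$d(z)^N\le M^N\sum_{j=0}^N|W_j(z)|\le\frac{M^N}{\varepsilon}\prod_{i=0}^N\bigl(|z-a_i|+\varepsilon\bigr).\tag{5}$$
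The second inequality holds because $\varepsilon\sum_j|W_j(z)|$ is the term linear in $\varepsilon$ in the expanded product, and the other terms are nonnegative.

**Multiply.** Let $z_1,\dots,z_n$ be the zeros of a monic polynomial $p$, and put
$$P_\varepsilon=\max_{t\in E}\prod_{k=1}^n\bigl(|t-z_k|+\varepsilon\bigr).$$
Multiplying (5) over $z=z_1,\dots,z_n$ gives
$$\Bigl(\prod_{k=1}^n d(z_k)\Bigr)^N\le\frac{M^{nN}}{\varepsilon^n}\prod_{i=0}^N\prod_{k=1}^n\bigl(|a_i-z_k|+\varepsilon\bigr)\le\frac{M^{nN}}{\varepsilon^n}\,P_\varepsilon^{\,N+1}.$$
Take $N$-th roots and let $N\to\infty$ to get $\prod_k d(z_k)\le M^nP_\varepsilon$. As $\varepsilon\to0$, the product defining $P_\varepsilon$ tends to $|p(t)|$ uniformly on $E$, so $P_\varepsilon\to\|p\|$. This proves (2) with $C=M$.

### 2.3. No smaller constant works

Suppose that (2) holds with a constant $C>0$. Choose $b_0,\dots,b_N\in E$ to maximize
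$$\frac1{N(N+1)}\sum_{i\ne j}\log|b_i-b_j|,$$
where the sum is over ordered pairs, and call the maximum $L_N$. The mean of this expression with respect to $\mu^{\otimes(N+1)}$ is $\log c$. Hence $\log c\le L_N\le\log\operatorname{diam}E$. Put $\tau_N=\frac1{N+1}\sum_i\delta_{b_i}$.

By maximality, the polynomial $\prod_{i\ne j}(z-b_i)$ attains its norm at $b_j$. Applied to this polynomial, (2) reads
$$\sum_{i:\,i\ne j}\log d(b_i)\le N\log C+\sum_{i:\,i\ne j}\log|b_j-b_i|.$$
Sum over $j$ and divide by $N(N+1)$:
$$\int\log d\,d\tau_N\le\log C+L_N.\tag{6}$$

Pass to a subsequence along which $\tau_N$ converges weakly to a probability measure $\tau$ on $E$. For $\varepsilon>0$, separating the diagonal terms gives
$$\frac{N L_N+\log\varepsilon}{N+1}\le\iint\log\bigl(|z-t|+\varepsilon\bigr)\,d\tau_N(z)\,d\tau_N(t).$$
Let $N\to\infty$ along the subsequence, and then let $\varepsilon\downarrow0$, using monotone convergence. We obtain
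$$\log c\le\liminf L_N\le\limsup L_N\le I(\tau)\le\log c .$$
So $L_N\to\log c$ along the subsequence, and $\tau=\mu$ by uniqueness. In the limit, (6) becomes $\int\log d\,d\mu\le\log C+\log c$, that is, $C\ge M$. This completes the proof of Theorem 1. ∎

## 3. The companion theorems

Call $w:\mathbb C\to(0,\infty)$ a *weight* if it is continuous and $w=\sup_{\ell\in\mathcal L}|\ell|$ for some family $\mathcal L$ of polynomials of degree at most one. Sections 2.2 and 2.3 used only that $d$ is a weight. Replacing $d$ by $w$ there, and interpolating $\ell(z)^N$ in place of $(z-u)^N$, proves the following.

**Proposition 2.** *Let $E$ be compact with capacity $c>0$, and let $w$ be a weight. The smallest $C$ such that $\prod_{k=1}^n w(z_k)\le C^n\|p\|$ for all $n$ and all $p(z)=\prod_{k=1}^n(z-z_k)$ is*
$$M(w)=\frac1c\exp\int\log w\,d\mu .$$

This gives the other principal result of [11], which for the unit disk is due to Boyd [2].

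**Corollary 3** (Pritsker [10]; [11, Theorem 3.1]). *The smallest $C$ such that $\|q\|\le C^{\deg p}\|p\|$ for every monic $p$ and every monic factor $q$ of $p$ is*
$$C_E=\frac1c\max_{u\in\partial E}\exp\int_{|z-u|\ge1}\log|z-u|\,d\mu(z).$$

*Proof.* The function $w_u(z)=\max(1,|z-u|)$ is a weight, $M(w_u)$ is continuous in $u$, and $C_E=\max_{u\in\partial E}M(w_u)$. Let $p$ have zeros $z_1,\dots,z_n$. A monic factor $q$ attains its norm at some $u\in\partial E$, and so
$$\|q\|=|q(u)|\le\prod_{k=1}^n w_u(z_k)\le C_E^{\,n}\|p\|.$$

Conversely, suppose that $C$ works, and fix $u\in\partial E$. Given $p$, let $q$ be the monic factor formed from the zeros with $|z_k-u|\ge1$. Then $\prod_k w_u(z_k)=|q(u)|\le C^n\|p\|$. Proposition 2 gives $C\ge M(w_u)$. ∎

If $E$ is regular for the exterior Dirichlet problem, that is, if its Green function $U-\log c$ vanishes on $E$, we may substitute $c=e^{U(u)}$. This gives the second form stated in [11]:
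$$C_E=\max_{u\in\partial E}\exp\Bigl(-\int_{|z-u|\le1}\log|z-u|\,d\mu(z)\Bigr).$$

The known refinement for a fixed number of factors follows in the same way. It is due to Boyd [3] for the disk; for general sets see [12] and [13, Theorem 2.4].

**Corollary 4.** *Fix $m\ge2$. The smallest $C$ such that (1) holds for all products of $m$ nonzero polynomials is $\sup_A M(d_A)$, where $A$ ranges over the $m$-point subsets of $E$ and $d_A(z)=\max_{u\in A}|z-u|$.*

*Proof.* Each $d_A$ is a weight. Given monic $p_1,\dots,p_m$, choose $A$ to contain, for each $k$, a point where $p_k$ attains its norm. If $z_1,\dots,z_n$ are the zeros of the product $p$, then
$$\prod_k\|p_k\|\le\prod_i d_A(z_i)\le M(d_A)^n\|p\|.$$

Conversely, fix $A=\{u_1,\dots,u_m\}$. Given a monic $p$, assign each zero to a point of $A$ farthest from it. Let $p_k$ be the monic polynomial with the zeros assigned to $u_k$, with $p_k=1$ if there are none. Then
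$$\prod_i d_A(z_i)=\prod_k|p_k(u_k)|\le\prod_k\|p_k\|.$$
By Proposition 2, any $C$ that works for $m$ factors is at least $M(d_A)$. ∎
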